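\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Short proofs for progressions of $k$-full numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Bajpai, Bennett and Chan on
arithmetic progressions of $k$-full numbers, including the existence of
infinitely many coprime four-term progressions of squarefull numbers. For the
theorem that assumes the $abc$-conjecture, the simpler argument also yields
better exponents, which are optimal for squarefull progressions of length at
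least four.
\end{abstract}

\maketitle

%----------------------------------------
\section{Introduction}
%----------------------------------------

Fix an integer $k\geq 2$. A positive integer is \emph{$k$-full} when every
exponent in its prime factorization is at least $k$. One says
\emph{squarefull} (or \emph{powerful}) for $k=2$, and \emph{cubefull} for
$k=3$. Any finite arithmetic progression of positive integers becomes a
progression of $k$-full numbers after multiplication by a suitable integer, so
the interest lies in progressions whose terms have few common factors.

Erd\H{o}s \cite{Er} asked whether infinitely many four-term progressions
consist of relatively prime squarefull numbers. Writing $A^\infty(k)$ for the
greatest length attained by infinitely many progressions of relatively prime
$k$-full numbers, he also predicted that $A^\infty(3)=3$ and that
$A^\infty(k)=2$ for $k\geq4$. Bajpai, Bennett and Chan \cite{BBC} answered the
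question positively and derived the predictions from the $abc$-conjecture,
extending work of Chan \cite{Ch}. Bennett and Walsh \cite{BW} later found a
four-term example with $111$ digits.

We will reprove both main theorems of \cite{BBC}, the first in a stronger form.

\begin{theorem}\label{thm1}
Assume the $abc$-conjecture. Let $m\geq3$ and $k\geq2$ be integers, let
$\epsilon>0$, and put
$$
\alpha=m(1-1/k)-2,\qquad \lambda=\frac{k-1}{k^2}.
$$
Suppose that $N$ and $d$ are positive integers and that $N+jd$ is $k$-full for
$0\leq j\leq m-1$. If $(m,k)\neq(3,2)$, so that $\alpha\geq0$, then
\begin{align}
\gcd(d,N)&\gg(\max\{d,N\})^{\frac{\alpha}{\alpha+\lambda}-\epsilon},
\label{b1}\\
d&\gg N^{\frac{\alpha+1}{\alpha+1+\lambda}-\epsilon},\label{b2}\\
N&\gg d^{\frac{\alpha+1/k}{\alpha+1/k+\lambda}-\epsilon}.\label{b3}
\end{align}
If $(m,k)=(3,2)$, then $d\gg N^{1/2-\epsilon}$. The implied constants depend
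only on $m$, $k$ and $\epsilon$.
\end{theorem}

The six inequalities of \cite[Theorem 1.1]{BBC} are
\eqref{b1}--\eqref{b3} with $\lambda$ replaced by
$$
m\lambda\qquad\text{or, when } m\geq2k-1,\text{ by}\qquad
\frac{mk}{2k-1}\,\lambda .
$$
Both numbers exceed $\lambda$, so all six follow when $(m,k)\neq(3,2)$. For
$(m,k)=(3,2)$, the two bounds for $d$ in \cite{BBC} have exponents $2/5$ and
$1/2$, and so follow as well. The other four say nothing in that case: three
have nonpositive exponents, and one has a vanishing denominator.

Inequality \eqref{b1} leaves only finitely many progressions with
$\gcd(d,N)=1$ whenever $\alpha>0$. The three pairs $(m,k)$ with $\alpha\leq0$
are the subject of \cite[Theorem 1.2]{BBC}, which is unconditional.

\begin{theorem}[Bajpai, Bennett and Chan]\label{thm2}
If $(m,k)$ is $(3,2)$, $(3,3)$ or $(4,2)$, then there are infinitely many pairs
of positive integers $N,d$ for which $N,N+d,\ldots,N+(m-1)d$ are $k$-full and
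pairwise coprime. In particular, $\gcd(d,N)=1$ for these pairs.
\end{theorem}

Since $1,n^k$ is a coprime two-term progression for every $n\geq2$, we recover
the following consequence, also from \cite{BBC}.

\begin{corollary}
If the $abc$-conjecture holds, then $A^\infty(k)$ equals $4$ for $k=2$, equals
$3$ for $k=3$, and equals $2$ for every larger $k$.
\end{corollary}

The largest saving is in the case $(m,k)=(4,2)$, which is Erd\H{o}s' question.
The proof in \cite{BBC} computes the periods of three division polynomial
sequences modulo $73$, and then controls their $2$-adic valuations by a long
induction. We keep the elliptic curve of \cite{BBC}, but use coordinates in
which the terms of the progression are linear in $x$. The progression
$1,25,49,73$ becomes a point $P$, and two textbook homomorphisms show that
every odd multiple of $73P$ gives a solution. No division polynomials, $2$-adic
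induction or machine calculations are needed. Multiplying a point by a prime of
additive reduction, to force that prime into a denominator, is a device used by
Walsh \cite{Wa} for the equation $x^3+y^3=p^4z^3$; see also Elkies and Goel
\cite{EG} for a related use of elliptic curves. For Theorem \ref{thm1} we
follow the plan of \cite{BBC}, but a single divisibility replaces both of the
case analyses used there to bound radicals.

That divisibility is in Section \ref{Sec-Rad}, and Section \ref{Sec-Id}
supplies the identity to which the $abc$-conjecture is applied. Sections
\ref{Sec-T1} and \ref{Sec-T2} prove the two theorems; the latter can be read on
its own. Section \ref{Sec-Sharp}, which is not needed for either proof, shows
that \eqref{b1}--\eqref{b3} are optimal for $k=2$.

%----------------------------------------
\section{An upper bound for the radical}\label{Sec-Rad}
%----------------------------------------

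Write $\Rad(n)=\prod_{p\mid n}p$, the product being over primes.

\begin{lemma}\label{rad}
Let $m\geq2$, and let $N,N+d,\ldots,N+(m-1)d$ be $k$-full. If $t=\gcd(d,N)$ and
$\Pi=\prod_{j=0}^{m-1}\frac{N+jd}{t}$, then
$$
\Rad(\Pi)\leq \Pi^{1/k}\,t^{(k-1)/k^2}.
$$
\end{lemma}

\begin{proof}
A prime that divides $\Pi$ but not $t$ divides $\Pi$ at least $k$ times. Hence
$$
\Rad(\Pi)^k\ \big|\ \Pi\cdot\Rad(t)^{k-1}.
$$
Also $\Rad(t)\leq t^{1/k}$, because $t=\gcd(N,N+d)$ is $k$-full.
\end{proof}

%----------------------------------------
\section{An identity for the terms of a progression}\label{Sec-Id}
%----------------------------------------

The following identity is used in \cite{BBC}, where it is attributed to Shorey
and Tijdeman \cite{ST}. We obtain it from a logarithmic derivative, in the
manner of Belyi \cite{Be}.

\begin{lemma}\label{ident}
For $\ell\geq2$, consider the binary forms
$$
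A=\prod_{\substack{0\leq j\leq\ell\\ j\text{ even}}}(X+jY)^{\binom{\ell}{j}},
\qquad
B=\prod_{\substack{0\leq j\leq\ell\\ j\text{ odd}}}(X+jY)^{\binom{\ell}{j}},
$$
each of degree $r=2^{\ell-1}$. Then $B-A=Y^\ell G$, where
$G\in\mathbb{Z}[X,Y]$ is a form of degree $r-\ell$ that is positive for
$X,Y>0$.
\end{lemma}

\begin{proof}
Integrate the partial fraction expansion
$$
\sum_{j=0}^{\ell}\binom{\ell}{j}\frac{(-1)^j}{s+j}
=\frac{\ell!}{s(s+1)\cdots(s+\ell)}.
$$
As $B(s,1)/A(s,1)\to1$ when $s\to\infty$, this gives
$$
\log\frac{B(x,1)}{A(x,1)}=\int_x^\infty\frac{\ell!\,ds}{s(s+1)\cdots(s+\ell)}
\qquad(x>0).
$$
The integral is positive, and is $O(x^{-\ell})$ as $x\to\infty$. So the
polynomial $B(x,1)-A(x,1)$ is positive for $x>0$ and has degree at most
$r-\ell$. Now homogenize.
\end{proof}

%----------------------------------------
\section{Proof of Theorem \ref{thm1}}\label{Sec-T1}
%----------------------------------------

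We use the $abc$-conjecture in the following form.

\begin{conjecture}[Masser and Oesterl\'e]\label{abc}
For every $\epsilon>0$, all coprime positive integers $a,b,c$ with $a+b=c$
satisfy $\Rad(abc)\gg_\epsilon c^{1-\epsilon}$.
\end{conjecture}

We may suppose that $\epsilon<1/k$. Take $t$ and $\Pi$ as in Lemma \ref{rad},
and put
$$
u=N/t,\qquad v=d/t,\qquad h=\max\{u,v\},\qquad H=th=\max\{d,N\}.
$$
Lemma \ref{ident} with $\ell=m-1$ gives an equation in positive integers,
\begin{equation}\label{sum}
A(u,v)+v^{m-1}G(u,v)=B(u,v),
\end{equation}
in which $B(u,v)\geq h^r$ and $G(u,v)\ll h^{r-m+1}$. Since $u$ and $v$ are
coprime, $\gcd(u+iv,u+jv)$ divides $i-j$. The greatest common divisor of
$A(u,v)$ and $B(u,v)$ is therefore bounded in terms of $m$. Divide \eqref{sum}
by it and apply Conjecture \ref{abc}, with $\epsilon/r$ in place of $\epsilon$.
Every prime factor of $A(u,v)B(u,v)$ divides $\Pi$, so
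$$
h^{r-\epsilon}\ll\Rad(\Pi)\,v\,h^{r-m+1}.
$$
By Lemma \ref{rad} and the estimate $\Pi\ll uh^{m-1}$, it follows that
$$
h^{(m-1)(1-1/k)-\epsilon}\ll v\,u^{1/k}\,t^{\lambda}.
$$
Here $(m-1)(1-1/k)=\alpha+1+1/k$. Multiplying by $t^{\alpha+1+1/k}$ and using
$H^{-\epsilon}\leq h^{-\epsilon}$, we reach
\begin{equation}\label{master}
H^{\alpha+1+1/k-\epsilon}\ll d\,N^{1/k}\,t^{\alpha+\lambda}.
\end{equation}

If $(m,k)\neq(3,2)$, then $\alpha+\lambda>0$. Estimate the right side of
\eqref{master} in three ways: by $d,N\leq H$; by $N\leq H$ and $t\leq d$; and
by $d\leq H$ and $t\leq N$. The results are
$$
H^{\alpha-\epsilon}\ll t^{\alpha+\lambda},\qquad
H^{\alpha+1-\epsilon}\ll d^{\alpha+1+\lambda},\qquad
H^{\alpha+1/k-\epsilon}\ll N^{\alpha+1/k+\lambda}.
$$
As $\epsilon$ is arbitrarily small, these give \eqref{b1}, \eqref{b2} and
\eqref{b3}. If $(m,k)=(3,2)$, then \eqref{master} reads
$H^{1-\epsilon}\ll dN^{1/2}t^{-1/4}$, whence $d\gg N^{1/2-\epsilon}$. \qed

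%----------------------------------------
\section{Proof of Theorem \ref{thm2}}\label{Sec-T2}
%----------------------------------------

\subsection{The cases $(m,k)=(3,2)$ and $(3,3)$}

Cubefull numbers are squarefull, so it is enough to treat $k=3$. We use the
classical tangent construction, as do Nitaj \cite{Ni}, Cohn \cite{Co} and
\cite{BBC}, with the starting point of \cite{BBC}. Only our treatment of signs
differs.

Call a pair $(a,b)$ of coprime odd integers \emph{admissible} if $a+b$ is a
nonzero multiple of $3$ and $|a|$, $|b|$, $|a+b|/2$ are cubefull. Such a pair
has $|a|\neq|b|$. One example is $(37^3,17^3)$, with sum
$2\cdot3^4\cdot7^3$. Given an admissible pair, put
$$
a'=a(a+2b)^3,\quad b'=-b(2a+b)^3,\quad\text{so that}\quad
a'+b'=(a+b)(a-b)^3.
$$
Since $\gcd(a,b)=1$, a prime dividing $a'$ and $b'$ must divide both $a+2b$ and
$2a+b$, and so equals $3$. But $a+2b\equiv b\not\equiv0\pmod 3$. Thus $(a',b')$
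is admissible, and $|a'+b'|>|a+b|$. Iterating, and ordering each pair so that
$|a|>|b|$, we get an infinite sequence of distinct admissible pairs.

Suppose that $ab<0$ for every pair from some point on, and write
$\rho=|b/a|<1$. For these pairs,
$$
0<-\frac{a'}{b'}=\frac1\rho\left(\frac{2\rho-1}{2-\rho}\right)^3<\rho^2,
$$
since $2\rho-1<\rho(2-\rho)$. The first inequality keeps $\rho$ above $1/2$,
while the second says that each step replaces $\rho$ by a number below
$\rho^2$. This is impossible. Hence infinitely many pairs have $ab>0$, and each
of them gives a progression $|b|,\ |a+b|/2,\ |a|$ of pairwise coprime cubefull
numbers.

\subsection{The case $(m,k)=(4,2)$}

For every $x$, the numbers
\begin{equation}\label{prog}
\frac x2,\qquad\frac{x+73}{3},\qquad\frac{x+292}{6},\qquad 73
\end{equation}
are in arithmetic progression, and for $x=2$ they are $1,25,49,73$. Our aim is
to keep the first three terms square while putting $73$ into the denominator of
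$x$. So consider the elliptic curve and point
$$
E:\ y^2=x(x+73)(x+292),\qquad P=(2,210).
$$
The equation has discriminant $2^8\cdot3^2\cdot73^6$, so it is minimal, and it
reduces modulo $73$ to the cuspidal cubic $y^2=x^3$. We need two standard
facts.

\begin{enumerate}
\item[(i)] For each $e\in\{0,73,292\}$, there is a homomorphism
$E(\Q)\to\Q^*/\Q^{*2}$ sending each point $(x,y)$ with $y\neq0$ to the class of
$x+e$ \cite[Proposition X.1.4]{Si}.
\item[(ii)] The points of $E(\Q)$ that do not reduce to $(0,0)$ modulo $73$
form a subgroup $E_0$. Reduction is a homomorphism from $E_0$ to the group of
nonsingular points of $y^2=x^3$ over $\mathbb{F}_{73}$, which has order $73$
\cite[Propositions VII.2.1 and III.2.5]{Si}.
\end{enumerate}

The point $P$ has infinite order. Indeed, its order is not odd, by (i), because
$2$ is not a square. Nor is its order even, because $P$ lies in $E_0$ and the
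three points $(-e,0)$ of order two do not.

Let $n$ be a positive odd multiple of $73$, and write $nP=(x,y)$. Since $n$ is
odd, $nP$ and $P$ have the same images under the maps in (i). So the first
three numbers in \eqref{prog} are nonzero rational squares. Write $x/2=a^2/b^2$
with $a,b$ coprime positive integers. Since $73\mid n$, fact (ii) shows that
$nP$ reduces to the point at infinity, which means that $73\mid b$.
Multiplying \eqref{prog} by $b^2$ gives the progression
\begin{equation}\label{final}
a^2,\qquad\frac{2a^2+73b^2}{3},\qquad\frac{a^2+146b^2}{3},\qquad 73b^2.
\end{equation}
The middle terms are rational squares with denominators dividing $3$, so they
are squares of integers. Because $73\mid b$, the last term is squarefull and
coprime to the first.

In particular, the common difference $d$ is nonzero and coprime to every term.
It is also even, since the first and third terms are squares differing by $2d$.
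Thus terms at distance $d$ or $2d$ are coprime as well, and \eqref{final},
reversed if $d<0$, is a progression of the required kind. Finally, its end
terms determine $x$, and $x$ takes infinitely many values because $P$ has
infinite order. \qed

%----------------------------------------
\section{Sharpness of Theorem \ref{thm1} for $k=2$}\label{Sec-Sharp}
%----------------------------------------

For $k=2$ and $m\geq4$, the exponents in \eqref{b1}, \eqref{b2} and \eqref{b3}
are, apart from $\epsilon$,
\begin{equation}\label{exps}
\frac{2m-8}{2m-7},\qquad\frac{2m-4}{2m-3},\qquad\frac{2m-6}{2m-5}.
\end{equation}

\begin{proposition}
None of the exponents \eqref{exps} can be increased.
\end{proposition}

\begin{proof}
Let $u,v$ be coprime positive integers such that $u+jv$ is squarefull for
$0\leq j<s$, where $s\leq m$. Put
$$
t=\prod_{j=s}^{m-1}(u+jv)^2,\qquad N=tu,\qquad d=tv.
$$
Then $N+jd$ is squarefull for $0\leq j<m$, and
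$\gcd(d,N)=t\asymp\max\{u,v\}^{2m-2s}$. There are infinitely many choices of
each of the following kinds.

With $s=4$ and $u,v$ from Theorem \ref{thm2}, we get
$t\asymp\max\{d,N\}^{\frac{2m-8}{2m-7}}$.

With $s=2$, $u=8y^2$ and $v=1$, where $x^2-8y^2=1$, we get
$d\asymp N^{\frac{2m-4}{2m-3}}$.

With $s=3$, $u=1$ and $v=y^2-1$, where $x^2-2y^2=-1$, we get
$N\asymp d^{\frac{2m-6}{2m-5}}$.
\end{proof}

The second family is a simplified form of the one in \cite[Section 6]{BBC}.
Following Chan \cite{Ch}, let $\theta_m$ be the lower limit of $\log d/\log N$
over $m$-term progressions of squarefull numbers. For $m\geq4$, it is shown in
\cite{BBC} that the $abc$-conjecture places $\theta_m$ between
$\frac{3m-6}{4m-6}$ and $\frac{2m-4}{2m-3}$. Under the same hypothesis,
\eqref{b2} closes this gap:
$$
\theta_m=\frac{2m-4}{2m-3}\qquad(m\geq4).
$$

\end{document}
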